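\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\al}{{\alpha}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\La}{{\Lambda}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbI}{{\mathbb I}}

\begin{document}
\title[Entropy and multiple returns]{Entropy and the time of\\ the first multiple return}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
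For an ergodic process with entropy $h$ let $R_n$ be the least $k$ such that the initial string of length $n$ reappears at each of the places $k,2k,...,\ell k$. When $\ell=1$ the Ornstein--Weiss theorem gives $R_n=e^{hn+o(n)}$. For $\ell\geq 2$ we find the optimal bounds valid for all ergodic processes: almost surely, $e^{(\ka_\ell h-\ve)n}\leq R_n\leq N(e^{-\ve n})$ for large $n$. Here $\ka_\ell$ is conjugate to the sum-difference exponent of Katz and Tao and $N(\del)$ is the threshold in Szemer\'edi's theorem. Neither bound can be improved for a generic partition of any aperiodic ergodic system. We have $\ka_2=2$, but $\ka_\ell<\ell$ for $\ell\geq 3$, and $\ka_\ell\to\infty$ if and only if the arithmetic Kakeya conjecture holds. A quantitative form of the upper bound gives the exact rate $2h$ of double returns for a class of processes which need not be mixing. It also shows that the Ornstein--Weiss theorem along squares is equivalent to a power saving in the Furstenberg--S\'ark\"ozy theorem. For weak Bernoulli processes we obtain the rate $\ell h$, the Poisson law for multiple returns and the geometric law for multiple returns until a hazard.
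\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $\xi_0,\xi_1,\xi_2,...$ be independent letters drawn from a finite alphabet according to a distribution with entropy $h>0$. Denote by $R_n$ the least $k\geq 1$ such that the string $\xi_0,...,\xi_{n-1}$ starts again at each of the places $k,2k,...,\ell k$. A typical string of length $n$ has probability $e^{-hn+o(n)}$ and its occurrences at distant places are independent. This leads to
\begin{equation}\label{1.1}
\lim_{n\to\infty}\frac 1n\ln R_n=\ell h\quad\mbox{almost surely (a.s.)}.
\end{equation}
On this time scale the number of multiple returns to a typical string is asymptotically Poisson. The number of multiple returns to one string before the first multiple return to another one, called a hazard, is asymptotically geometric.

Now let $\xi_0,\xi_1,\xi_2,...$ be an arbitrary ergodic stationary process with entropy $h$. Then $R_n$ is still finite by Furstenberg's multiple recurrence theorem \cite{Fu}. For $\ell=1$ the formula (\ref{1.1}) remains true with no further assumptions, by the theorem of Ornstein and Weiss \cite{OW} which completed the work of Wyner and Ziv \cite{WZ}. In this paper we determine what replaces their theorem when $\ell\geq 2$. We will show that for each $\ve>0$, a.s. for all large $n$,
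\begin{equation}\label{1.2}
e^{(\ka_\ell h-\ve)n}\leq R_n\leq N(e^{-\ve n}).
\end{equation}
Here $N(\del)$ is the least length of an interval in which every set of density $\del$ contains an arithmetic progression with $\ell+1$ terms. The constant $\ka_\ell$ is the H\"older conjugate of the Katz--Tao sum-difference exponent for the slopes $1,...,\ell$. Both bounds are optimal. In every aperiodic ergodic system a generic finite partition produces a process for which
\[
\liminf_{n\to\infty}\frac 1n\ln R_n=\ka_\ell h\quad\mbox{a.s.}
\]
and for which the upper bound fails once $\ve$ is replaced by a prescribed sequence tending to zero.

It turns out that $\ka_2=2$, while $\ka_3<2.38$ and $\ka_\ell=O(\ln\ln\ell)$. Thus double returns never come exponentially earlier than for independent letters with the same entropy, but triple returns can. Whether the growth rate of $R_n$ must tend to infinity with $\ell$ when $h>0$ is equivalent to the arithmetic Kakeya conjecture. We do not settle this conjecture, and the numerical value of $\ka_\ell$ is not known for $\ell\geq 3$.

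We give also conditions for (\ref{1.1}) itself. The upper bound comes from an inequality, valid for every stationary process, which bounds $R_n$ by the value it has in the independent case times a factor governed by the information that the past carries about the next $n$ letters. For $\ell=2$ it yields (\ref{1.1}) whenever the block entropies satisfy $H_n-nh=O(n^\al)$ with $\al<1/9$, a condition which does not imply any mixing. For single returns at the times $k^d$ it shows that the Ornstein--Weiss formula holds for all ergodic processes precisely when sets without $d$-th power differences obey a power saving bound. Such bounds are the main results of the recent preprints \cite{O1} and \cite{O2}. Finally, for weak Bernoulli processes and all $\ell$ we prove (\ref{1.1}) together with the Poisson and the geometric laws, with no assumption on the speed of mixing.

The starting point of this work is the paper \cite{KR2} of Kifer and Rapaport on the geometric law for multiple returns, which followed the Poisson limit theorems of \cite{Ki} and \cite{KR1}. The results on shifts in these papers require $\psi$-mixing. The analogue of (\ref{1.1}) for hitting times was derived in \cite{KR1} under a summability condition on the $\psi$-mixing coefficient, and single returns until a hazard under $\phi$-mixing were treated in \cite{KY}. The closest earlier work without mixing is due to Shkredov (see \cite{Sh} and references there). He bounded the speed of multiple recurrence in metric spaces by means of Szemer\'edi's theorem, and he built slowly recurrent systems from sets without progressions. In our setting such a direct use of Szemer\'edi's theorem gives $R_n\leq N(e^{-(h+\ve)n})$. We remove $h$ from this bound by treating the occurrences of a string as a sparse random set, as in the theorems of Conlon--Gowers \cite{CG} and Schacht \cite{Sc}, with hypergraph containers \cite{BMS}, \cite{ST} as the tool. Our slow examples adapt Shkredov's idea to generic partitions, a point of view taken for single returns in \cite{DL}. Sum-difference inequalities were developed for the Kakeya problem in \cite{KT1} and \cite{KT2}. They have been linked before to maximal inequalities for multiple ergodic averages (see \cite{DTT}).

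Section \ref{sec2} contains the definitions and the statements. We prove the lower bound in Section \ref{sec3}, the upper bound in Section \ref{sec4} and their optimality in Section \ref{sec5}. Weak Bernoulli processes are treated in Section \ref{sec6}.

\section{Preliminaries and main results}\label{sec2}

\subsection{General ergodic processes}
Let $\cA$ be a finite or countable alphabet, $T$ the left shift on $\Om=\cA^\bbZ$ and $P$ an ergodic $T$-invariant probability measure. We write $\cF_{m,n}$ for the $\sigma$-algebra generated by the coordinates $\om_j$, $m\leq j\leq n$, and $\cF^-=\cF_{-\infty,-1}$. Let $\cC_n$ be the collection of cylinders $[a_0,...,a_{n-1}]$ of positive measure and, for $a\in\Om$, put $A^a_n=[a_0,...,a_{n-1}]$. Set
\[
H_n=-\sum_{A\in\cC_n}P(A)\ln P(A)\quad\mbox{and}\quad h=\lim_{n\to\infty}H_n/n.
\]
We always assume that $H_1<\infty$. Then $P(A_n^\om)=e^{-hn+o(n)}$ a.s. by the Shannon--McMillan--Breiman theorem.

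Let $0=q_0<q_1<\cdots<q_\ell$ be integer valued functions on the positive integers such that each difference $q_i-q_{i-1}$ is strictly increasing. Define
\[
\tau_A(\om)=\min\{k\geq 1:\,T^{q_i(k)}\om\in A,\ i=1,...,\ell\}\quad\mbox{and}\quad R_n(\om)=\tau_{A_n^\om}(\om).
\]
Clearly, $R_n$ is nondecreasing in $n$. Unless stated otherwise, $q_i(k)=ik$. Some results will be given for $q_i(k)=ik^d$ with an integer $d\geq 1$.

We need two combinatorial quantities. For $0<\del<1$ let $N(\del)=N_{\ell,d}(\del)$ be the least $N$ such that every subset of $\{1,...,N\}$ with at least $\del N$ elements contains a configuration
\begin{equation}\label{2.1}
m,\ m+k^d,\ ...,\ m+\ell k^d,\qquad k\geq 1.
\end{equation}
It is finite by the theorems of Szemer\'edi and Bergelson--Leibman \cite{BL}. It is nonincreasing in $\del$, and singletons show that $N(\del)>1/\del$. Next, let $\pi_i(m,k)=m+ik$ and define $\ka_\ell$ by
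\begin{equation}\label{2.2}
\frac 1{\ka_\ell}=\sup_G\Big(1-\frac{\ln\max_{1\leq i\leq\ell}|\pi_iG|}{\ln|\pi_0G|}\Big),
\end{equation}
where $G$ runs over finite subsets of $\bbZ^2$ with $|\pi_0G|\geq 2$. For $\ell\geq 2$ this means that $\ka_\ell/(\ka_\ell-1)$ is the least $\sigma$ such that $|\pi_0G|\leq\max_{1\leq i\leq\ell}|\pi_iG|^\sigma$ for all finite $G$.

\begin{theorem}\label{thmA}
Let $\ell\geq 2$ and $\ve>0$. For any ergodic $P$, a.s. for all sufficiently large $n$,
\[
e^{(\ka_\ell h-\ve)n}\leq R_n\leq N(e^{-\ve n}).
\]
\end{theorem}

To state the optimality of these bounds, let $S$ be an invertible ergodic measure preserving transformation of a nonatomic Lebesgue probability space $(X,\mu)$, and let $2\leq|\cA|<\infty$. Measurable maps $\phi:X\to\cA$, i.e. labelled partitions, form a complete metric space $\Phi$ with the distance $\mu\{\phi\ne\phi'\}$. Each $\phi$ defines the ergodic process $(\phi(S^jx))_{j\in\bbZ}$, whose distribution and entropy we denote by $P_\phi$ and $h(\phi)$. The function $h(\phi)$ is continuous on $\Phi$.

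\begin{theorem}\label{thmB}
{\rm (i)} For a dense set of $\phi\in\Phi$ and $P_\phi\times P_\phi$-almost all $(a,\om)$,
\begin{equation}\label{2.3}
\lim_{n\to\infty}\frac 1n\ln R_n(\om)=\lim_{n\to\infty}\frac 1n\ln\tau_{A^a_n}(\om)=\ka_\ell h(\phi).
\end{equation}
For a residual set of $\phi$ we have $\liminf_{n\to\infty}\frac 1n\ln R_n=\ka_\ell h(\phi)$, $P_\phi$-a.s.

{\rm (ii)} Let $q_i(k)=ik^d$, and let $n_j\to\infty$ and $\del_j\in(0,1)$ satisfy $\ln\del_j=o(n_j)$. Then for a residual set of $\phi$, $P_\phi$-a.s., $(R_{n_j})^d>N(\del_j)$ for infinitely many $j$.
\end{theorem}

Behrend's construction \cite{Be} gives, for $d=1$, $\ell\geq 2$ and small $\del$,
\begin{equation}\label{2.4}
\ln N(\del)\geq c\ln^2(1/\del)
\end{equation}
with some $c>0$. Hence, when $\ell\geq 2$, the upper limit of $\frac 1n\ln R_n$ is infinite for generic $\phi$. If $S$ is a Bernoulli shift then all nontrivial processes $P_\phi$ are isomorphic to Bernoulli shifts. So both kinds of behavior occur among Bernoulli processes, and arbitrarily close to coin tossing.

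The arithmetic Kakeya conjecture of Katz and Tao (see Conjecture 3 in \cite{GR}) is the following statement. For each $\ve>0$ there exist nonzero rational linear forms $f_1,...,f_s$ on $\bbQ^2$, none of them proportional to $f_0(x,y)=x-y$, such that $|f_0G|\leq\max_{i\geq 1}|f_iG|^{1+\ve}$ for all finite $G\subset\bbZ^2$. It implies that Besicovitch sets have full upper Minkowski dimension in every Euclidean space. The next proposition translates known constructions from this area (see \cite{KT1}, \cite{GR}) into our notation.

\begin{proposition}\label{prop}
We have $\ka_1=1$, $\ka_2=2$ and, with an absolute constant $C$,
\[
2\leq\ka_\ell\leq\min\Big(\ell-3+\frac{\ln 27}{\ln 4},\ C\ln\ln\ell\Big)\quad\mbox{for}\ \ell\geq 3.
\]
The arithmetic Kakeya conjecture holds if and only if $\ka_\ell\to\infty$.
\end{proposition}

\begin{corollary}\label{corAK}
The arithmetic Kakeya conjecture is equivalent to the assertion that every ergodic process with a finite alphabet and positive entropy satisfies
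\[
\lim_{\ell\to\infty}\liminf_{n\to\infty}\frac 1n\ln R_n=\infty\quad\mbox{a.s.}
\]
\end{corollary}

\subsection{Exact rates without mixing}
For $\om\in A\in\cC_n$ set
\[
J_n(\om)=\ln\frac{P(A|\cF^-)(\om)}{P(A)}.
\]
By the chain rule, $-\ln P(A^\om_n|\cF^-)(\om)$ is the $n$-th Birkhoff sum of a function with the integral $h$. Hence
\begin{equation}\label{2.5}
J_n=o(n)\ \mbox{a.s.}\quad\mbox{and}\quad EJ_n=H_n-nh.
\end{equation}

\begin{theorem}\label{thmC}
Let $q_i(k)=ik^d$. There exists $C=C(\ell)$ such that for any $n\geq 1$, $L\geq 1$, $\del\in(0,1)$ and $A\in\cC_n$ with $p=P(A)$,
\begin{equation}\label{2.6}
P\Big\{\om\in A:\ J_n\leq\ln L,\ R_n>(nN(\del))^C\big(p^{-1}\ln(3/p)\big)^\ell\Big\}\leq CL\del p.
\end{equation}
\end{theorem}

\begin{corollary}\label{corD}
Let $\ell=2$ and suppose that $H_n-nh=O(n^\al)$ for some $\al<1/9$. Then $\frac 1n\ln R_n\to 2h$ a.s.
\end{corollary}

The number $H_n-nh$ is the mutual information between the past and the next $n$ letters. It is bounded for finite Markov chains and it is $O(\ln n)$ for codings of rotations and interval exchanges by intervals. It is additive under independent products and does not grow when letters are identified. The exponent $1/9$ comes from the bound of Kelley--Meka and Bloom--Sisask \cite{KM}, \cite{BS} in Roth's theorem. More generally, the proof shows for any $\ell$ that
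\begin{equation}\label{2.7}
\limsup_{n\to\infty}\tfrac 1n\ln R_n\leq\ell h\quad\mbox{a.s.}
\end{equation}
whenever $\ln N(\del)=O(\ln^B(2/\del))$ and $H_n-nh=O(n^\al)$ with $\al<1/B$. For recent progress on such bounds for $N(\del)$ see \cite{Ra} and \cite{O3}.

\begin{corollary}\label{corE}
Let $\ell=1$ and $q_1(k)=k^d$. The following are equivalent.

{\rm (a)} For every ergodic $P$,
\[
\lim_{n\to\infty}\frac 1n\ln\min\{k\geq 1:\,T^{k^d}\om\in A_n^\om\}=h\quad\mbox{a.s.}
\]

{\rm (b)} There exists $C$ such that $N_{1,d}(\del)\leq C\del^{-C}$ for all $\del\in(0,1)$.
\end{corollary}

According to the preprints \cite{O1} (for $d=2$) and \cite{O2} (for $d\geq 2$), a subset of $\{1,...,N\}$ without nonzero $d$-th power differences has $O(N^{1-c_d})$ elements, where $c_d>0$. This gives (b), and hence (a). For instance, take any ergodic invariant measure of the map $x\mapsto 10x$ (mod 1). Then for almost every $x$ the least square shift after which the first $n$ decimal digits of $x$ reappear is $e^{2hn+o(n)}$. None of our proofs uses \cite{O1}, \cite{O2} or \cite{O3}.

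\subsection{Weak Bernoulli shifts}
Let $\beta(g)$ be the total variation distance $d_{TV}$ between the joint distribution of $(\om_j)_{j<0}$ and $(\om_j)_{j\geq g}$ and the product of their distributions. The measure $P$ is weak Bernoulli if $\beta(g)\to 0$ as $g\to\infty$. This class contains all $\psi$-mixing and $\phi$-mixing processes and all mixing stationary Markov chains with countably many states (see \cite{Br}). Following \cite{KR2}, consider the number of multiple returns to $A^b_n$ until the hazard $A^a_m$,
\[
\Sigma^{b,a}_{n,m}=\sum_{1\leq k<\tau_{A^a_m}}\ \prod_{i=1}^\ell\bbI_{A^b_n}\circ T^{ik}.
\]
We write $\cL(Z)$ for the distribution of $Z$, and Geo$(\rho)\{k\}=\rho(1-\rho)^k$ for $k\geq 0$.

\begin{theorem}\label{thmF}
Let $P$ be weak Bernoulli with $h>0$ and let $\ell\geq 1$.

{\rm (i)} $\frac 1n\ln R_n\to\ell h$ a.s.

{\rm (ii)} For $P$-almost all $a$ and every $t>0$, the number of $k\in[1,tP(A^a_n)^{-\ell}]$ such that $T^{ik}\om\in A_n^a$, $i=1,...,\ell$, converges in distribution to the Poisson law with the parameter $t$.

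{\rm (iii)} For $P\times P$-almost all $(a,b)$ and every sequence $m=m(n)$ for which the ratio $P(A^b_n)/P(A^a_m)$ is bounded away from zero and infinity,
\[
\lim_{n\to\infty}d_{TV}\Big(\cL(\Sigma^{b,a}_{n,m}),\ {\rm Geo}\Big(\frac{P(A^a_m)^\ell}{P(A^a_m)^\ell+P(A^b_n)^\ell}\Big)\Big)=0.
\]
\end{theorem}

By (\ref{2.3}), for $\ell\geq 3$ even the time scale in (i) and (ii) becomes wrong if we assume only that $P$ is isomorphic to a Bernoulli shift.

\section{The lower bound for multiple return times}\label{sec3}

\subsection{Two lemmas}
For single returns stationarity gives $P\{\tau_A\leq K\}\leq KP(A)$. The following is the substitute for multiple returns.

\begin{lemma}\label{lem3.1}
For any measurable set $A$ and any $K\geq 1$,
\[
P\{\tau_A\leq K\}\leq(\ell+1)K^{1/\ka_\ell}P(A).
\]
\end{lemma}
\begin{proof}
We may assume that $K$ is an integer. For $\om\in\Om$ put
\[
U=\{0\leq m<K:\,\tau_A(T^m\om)\leq K\},\qquad V=\{0\leq j<(\ell+1)K:\,T^j\om\in A\}.
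\]
The set $G=\{(m,\tau_A(T^m\om)):\,m\in U\}$ satisfies $\pi_0G=U$ and $\pi_iG\subset V$ for $i=1,...,\ell$. If $U\ne\emptyset$ then $|V|\geq|U|^{1-1/\ka_\ell}$, by (\ref{2.2}) when $|U|\geq 2$ and trivially when $|U|=1$. Since $|U|\leq K$, we obtain $|U|\leq K^{1/\ka_\ell}|V|$ for every $\om$. It remains to take expectations and divide by $K$.
\end{proof}

We pass from a fixed set to the cylinder of the point itself by conditioning, as was done for single returns in \cite{Ko}.

\begin{lemma}\label{lem3.2}
Let the functions $q_i$ and constants $C,\ka>0$ be such that $P\{\tau_A\leq K\}\leq CK^{1/\ka}P(A)$ for all cylinders $A$ and all $K\geq 1$. Then $\liminf_{n\to\infty}\frac 1n\ln R_n\geq\ka h$ a.s.
\end{lemma}
\begin{proof}
We may assume that $h>0$. Fix $0<\ve<h/2$ and set $K_n=e^{\ka(h-2\ve)n}$. For $A\in\cC_n$ let $F_A$ be the event that $T^{q_i(k)}\om\in A$, $i=1,...,\ell$, for some $k\leq K_n$ with $q_1(k)\geq n$. Let also
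\[
\Gamma_A=\{P(A|\cF_{n,\infty})\leq e^{-(h-\ve)n}\}.
\]
Both events belong to $\cF_{n,\infty}$, and so
\[
\sum_{A\in\cC_n}P(A\cap F_A\cap\Gamma_A)\leq e^{-(h-\ve)n}\sum_{A\in\cC_n}P(F_A)\leq Ce^{-\ve n}.
\]
The function $-\ln P(A^\om_n|\cF_{n,\infty})(\om)$ is the $n$-th Birkhoff sum of $-\ln P(A^\om_1|\cF_{1,\infty})(\om)$, whose integral is $h$. Hence a.s. $\om\in\Gamma_{A^\om_n}$ for large $n$. By the Borel--Cantelli lemma, a.s.
\begin{equation}\label{3.1}
\om\notin F_{A_n^\om}\quad\mbox{for all large}\ n.
\end{equation}

It remains to show that a.s., for large $n$, there is no $j\in[1,n)$ with $T^j\om\in A^\om_n$. For such $j$ the string $\om_0,...,\om_{n+j-1}$ has period $j$. Let $n'=\lfloor n/2\rfloor$ and let $j'$ be the least multiple of $j$ with $j'\geq n'$. Then $j'\leq 3n'$ and $j'+n'\leq n+j$, whence $T^{j'}\om\in A^\om_{n'}$. For large $n$ this contradicts (\ref{3.1}) in the case $\ell=1$, $q_1(k)=k$, where the hypothesis holds with $C=\ka=1$.
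\end{proof}

The two lemmas prove the lower bound of Theorem \ref{thmA}, in fact for all $\ell\geq 1$.

\subsection{Proof of Proposition \ref{prop}}
By (\ref{2.2}) the sequence $\ka_\ell$ is nondecreasing and $\ka_1\geq 1$. The set $\{(0,0),(1,-1)\}$ shows that $\ka_1=1$. Since $\pi_0=2\pi_1-\pi_2$, we have $|\pi_0G|\leq|\pi_1G||\pi_2G|$, and so $\ka_2\geq 2$.

Next, we claim that $\ka_{\ell+1}\leq\ka_\ell+1$. If $B$ is a large integer then $|\pi_i(G+BG')|=|\pi_iG||\pi_iG'|$ for $0\leq i\leq\ell+1$, and we call $G+BG'$ the product of $G$ and $G'$. Let $0<\theta<1/\ka_\ell$ and choose $G$ with $|\pi_0G|=a\geq 2$ and $|\pi_iG|\leq a^{1-\theta}$ for $1\leq i\leq\ell$. Passing to a subset we may assume that $|G|=a$. Take the product of $t$ copies of $G$ and $\lfloor t\theta\log_2a\rfloor$ copies of $\{(0,0),(\ell+1,-1)\}$. Its $\pi_0$-image has at least $a^{t(1+\theta)}/2$ elements, while for $1\leq i\leq\ell+1$ its $\pi_i$-image has at most $a^t$ elements. Letting $t\to\infty$ we obtain $\ka_{\ell+1}\leq 1+1/\theta$, which proves the claim. In particular, $\ka_2=2$.

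For $\ell=3$ we use Ruzsa's example (see \cite{KT1}). Each of $\pi_1,\pi_2,\pi_3$ identifies two of the points $(0,0)$, $(1,-1)$, $(4,-2)$. Let $G$ consist of the sums $\sum_{j=0}^{3t-1}5^jv_j$ in which each of these three points occurs exactly $t$ times among the $v_j$. Then
\[
|\pi_0G|=\frac{(3t)!}{(t!)^3}=27^{t+o(t)},\qquad|\pi_iG|\leq\binom{3t}{t}=(27/4)^{t+o(t)},\quad i=1,2,3.
\]
Thus $\ka_3\leq\ln 27/\ln 4$, and the claim gives the first upper bound.

For the second one we adapt a construction from \cite{GR}. Let $M$ be the product of the first $j=\lceil 10\ln\ell\rceil$ odd primes and let
\[
G=\{(m,k):\,0\leq m,k<M,\ k\equiv m^2\ ({\rm mod}\ M)\}.
\]
If an odd prime $r$ does not divide $i$ then $m+im^2$ takes $(r+1)/2\leq 2r/3$ values modulo $r$. At most $\ln\ell$ odd primes divide a given $i\in[1,\ell]$, and $\pi_iG\subset[0,(\ell+1)M)$. Hence
\[
|\pi_iG|\leq(\ell+1)M(2/3)^{9\ln\ell}\leq M/\ell.
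\]
Since $|\pi_0G|=M$ and $\ln M=O(j\ln j)$, we get $\ka_\ell\leq\ln M/\ln\ell=O(\ln\ln\ell)$.

Finally, the inequality in the arithmetic Kakeya conjecture is unaffected by invertible rational changes of coordinates and by multiplying the forms by nonzero constants. So $\ka_\ell\to\infty$ implies the conjecture. Conversely, given $f_1,...,f_s$, take $m=f_0$ and a second coordinate $u$. Each $f_i$ is proportional to $u+c_im$ with a rational $c_i$. Subtracting a large multiple of $m$ from $u$ we make all $c_i$ positive. Now put $u=Bk$, where $B$ is such that all $B/c_i$ are positive integers. Then $f_i$ is proportional to $\pi_{B/c_i}$. Thus the conjecture yields $\ka_\ell/(\ka_\ell-1)\leq 1+\ve$ for large $\ell$. \qed

\section{The upper bound for multiple return times}\label{sec4}

\subsection{A transference lemma}
A set of vertices of a hypergraph is independent if it contains no edge. We will use the following special case of Corollary 3.6 in \cite{ST}.

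\begin{theorem}[Saxton and Thomason]\label{thmST}
For each $\ell\geq 1$ there is $c=c(\ell)\geq 1$ with the following property. Consider an $(\ell+1)$-uniform hypergraph with $M$ vertices and average degree at least $K$, in which any two vertices lie in at most $(\ell+1)^2$ edges. Let $0<\gamma,t\leq 1/2$ satisfy $\gamma Kt^\ell\geq c$. Then there is a family $\cK$ of vertex sets such that every independent set is contained in a member of $\cK$, every member of $\cK$ contains at most the proportion $\gamma$ of all edges, and
\[
\ln|\cK|\leq cMt\ln(1/t)\ln(1/\gamma).
\]
\end{theorem}

Indeed, under these assumptions the co-degree function of \cite{ST} at the point $t$ is $O_\ell(K^{-1}t^{-\ell})$. So for large $c$ it does not exceed $\gamma/(12(\ell+1)!)$, as required there.

The next lemma holds for general functions $q_i$ as in Section \ref{sec2}. Fix integers $K\geq 1$ and $M>2q_\ell(K)$. For $m\in\bbZ_M=\bbZ/M\bbZ$ and $1\leq k\leq K$ set
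\[
e(m,k)=\{m+q_i(k):\,0\leq i\leq\ell\}\subset\bbZ_M.
\]

\begin{lemma}\label{lem4.2}
Let $0<\gamma,t\leq 1/2$ and $\gamma Kt^\ell\geq c$. Suppose that every $D\subset\bbZ_M$ with $|D|\geq\rho M$ contains $e(m,k)$ for more than $\gamma MK$ pairs $(m,k)$. Then for any $A\in\cC_n$ and $u>0$,
\[
P\big(A\cap\{P(A|\cF^-)\leq u\}\cap\{\tau_A>K\}\big)\leq 4\rho u+2cnt\ln(1/t)\ln(1/\gamma).
\]
\end{lemma}
\begin{proof}
The set $e(m,k)$ has exactly one gap longer than $M/2$, and this gap determines $m$ and $k$. So these sets form a hypergraph on $\bbZ_M$ with $MK$ edges and average degree $(\ell+1)K$. For given $x,y\in\bbZ_M$ and $i\ne j$, the equations $x=m+q_i(k)$, $y=m+q_j(k)$ have at most one solution, since $|q_j-q_i|$ is strictly increasing and less than $M/2$. Thus Theorem \ref{thmST} provides a family $\cK$, and by the hypothesis each of its members has fewer than $\rho M$ elements. We identify $\bbZ_M$ with $\{0,...,M-1\}$.

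Put $A'=A\cap\{P(A|\cF^-)\leq u\}$, $B=A'\cap\{\tau_A>K\}$ and
\[
I(\om)=\{0\leq m<M/2:\,T^m\om\in B\}.
\]
This set is independent. Indeed, if $e(m,k)\subset I(\om)$ then $m<M/2$, so all the integers $m+q_i(k)$ are less than $M$ and belong to $I(\om)$. This gives $\tau_A(T^m\om)\leq k\leq K$, contrary to $T^m\om\in B$. Therefore
\begin{equation}\label{4.1}
|I|\leq\max_{D\in\cK}Z_D,\quad\mbox{where}\quad Z_D=\sum_{m\in D}\bbI_{A'}\circ T^m.
\end{equation}

The event $T^{-m}A'$ belongs to $\cF_{-\infty,m+n-1}$, and its conditional probability given $\cF_{-\infty,m-1}$ is at most $u$. If a set $D$ lies in one residue class modulo $n$, successive conditioning gives
\[
Ee^{Z_D}\leq(1+(e-1)u)^{|D|}\leq e^{2u|D|}.
\]
Splitting an arbitrary $D$ into $n$ residue classes and using the H\"older inequality we obtain $Ee^{Z_D/n}\leq e^{2u|D|/n}$. Now by (\ref{4.1}) and the Jensen inequality,
\[
e^{E|I|/n}\leq\sum_{D\in\cK}Ee^{Z_D/n}\leq|\cK|e^{2u\rho M/n}.
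\]
Since $E|I|\geq MP(B)/2$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Write $N=N(\del)$, so that $N\geq 2$ and $\del>1/N$. We check first, by the averaging argument of Varnavides \cite{Va}, that for $K\geq N$ the counting hypothesis of Lemma \ref{lem4.2} holds with $\rho=2\del$ and $\gamma=N^{-5}$.

Let $D\subset\bbZ_M$ with $|D|\geq 2\del M$ and let $1\leq s\leq K/N$. The sets $\{1\leq j\leq N:\,m+js^d\in D\}$, $m\in\bbZ_M$, have average size at least $2\del N$. So for at least $\del M$ values of $m$ such a set has at least $\del N$ elements. It then contains $j,j+r^d,...,j+\ell r^d$ for some $1\leq j,r\leq N$. This means that $e(m+js^d,rs)\subset D$, where $rs\leq K$. The resulting edge together with $(j,r)$ determines $(m,s)$. Hence the number of edges in $D$ is at least
\[
\del M\lfloor K/N\rfloor N^{-2}>MK/(2N^4)\geq N^{-5}MK.
\]

Now apply Lemma \ref{lem4.2} with
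\[
u=Lp,\qquad t=\frac p{(nN)^2\ln(3/p)},\qquad K=\lceil cN^5t^{-\ell}\rceil.
\]
On $A$ we have $R_n=\tau_A$, and the condition $J_n\leq\ln L$ means that $P(A|\cF^-)\leq u$. Since $\ln(1/t)=O(\ln(3/p)\ln(nN))$, the bound of the lemma is
\[
8L\del p+O\Big(\frac pN\cdot\frac{\ln^2(nN)}{nN}\Big)=O(L\del p).
\]
Finally, $K\leq(nN)^C(p^{-1}\ln(3/p))^\ell$ for a suitable $C=C(\ell)$, because $nN\geq 2$. This proves (\ref{2.6}). \qed

\subsection{Proofs of Theorem \ref{thmA} and Corollaries \ref{corD} and \ref{corE}}
Suppose that $n_j\to\infty$, that $\sum_jL_j\del_j<\infty$, and that a.s. $J_{n_j}\leq\ln L_j$ for large $j$. Sum (\ref{2.6}) over $A\in\cC_{n_j}$. The Borel--Cantelli lemma and the Shannon--McMillan--Breiman theorem give
\begin{equation}\label{4.2}
\ln R_{n_j}\leq\ell hn_j+C\ln N(\del_j)+o(n_j)\quad\mbox{a.s.}
\end{equation}
By (\ref{2.5}) we can always take $n_j=j$, $L_j=e^{\ve j}$ and $\del_j=e^{-2\ve j}$. So for each $\ve>0$,
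\begin{equation}\label{4.3}
\ln R_n\leq\ell hn+C\ln N(e^{-2\ve n})+o(n)\quad\mbox{a.s.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Only the upper bound remains. Here $d=1$ and $\ell\geq 2$. We claim that for every integer $s\geq 1$,
\begin{equation}\label{4.4}
N(\del)^s\leq N\big(\tfrac 12(\del/4)^s\big).
\end{equation}
Write $N=N(\del)$. By its minimality there is $F\subset\{1,...,N-1\}$ with $|F|\geq\del N/2$ and without progressions (\ref{2.1}). The numbers having $s$ digits in base $2N$, all of them from $F$, form a subset of $[1,(2N)^s]$ of density at least $(\del/4)^s$. Adding two such numbers involves no carries. So the relations $x_{i-1}+x_{i+1}=2x_i$ among them hold digit by digit, and this subset has no progressions (\ref{2.1}) either. For every $N'\leq(2N)^s$ it has density at least $\frac 12(\del/4)^s$ in some interval of $N'$ integers, which proves (\ref{4.4}).

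Let $s=\lceil C\rceil+1$. By (\ref{4.3}), (\ref{2.4}) and (\ref{4.4}), a.s. for large $n$,
\[
R_n\leq N(e^{-2\ve n})^s\leq N(e^{-3s\ve n}).
\]
Since $s$ depends only on $\ell$ and $\ve$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
The lower bound holds since $\ka_2=2$. By \cite{BS}, a subset of $\{1,...,N\}$ without three term progressions has at most $N\exp(-c(\ln N)^{1/9})$ elements for large $N$. So $\ln N(\del)=O(\ln^B(2/\del))$ with $B=9$, and it suffices to prove (\ref{2.7}). We may assume that $\al\geq 0$.

Conditioning on $\cF^-$ we see that $Ee^{-J_n}\leq\sum_{A\in\cC_n}P(A)=1$. Hence $E\max(J_n,0)\leq H_n-nh+1$ by (\ref{2.5}). Fix $\ve>0$ and set
\[
n_j=\lceil(1+\ve)^j\rceil,\qquad\ln L_j=j^2(H_{n_j}-n_jh+1),\qquad\del_j=(2j^2L_j)^{-1}.
\]
Then $P\{J_{n_j}>\ln L_j\}\leq j^{-2}$, so (\ref{4.2}) applies. Moreover, $\ln N(\del_j)=O((j^2n_j^\al)^B)=o(n_j)$. Since $R_n$ is monotone, $\limsup\frac 1n\ln R_n\leq(1+\ve)\ell h$ a.s.
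\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
Here $P\{\tau_A\leq K\}\leq KP(A)$, so Lemma \ref{lem3.2} gives $\liminf\frac 1n\ln R_n\geq h$. Under (b) the matching upper bound follows from (\ref{4.3}) by letting $\ve\to 0$. If (b) fails then there are $\del_j\to 0$ with $\ln N(\del_j)\geq j^2\ln(1/\del_j)$. Theorem \ref{thmB}(ii), proved below, applied with $n_j=\lceil j\ln(1/\del_j)\rceil$ gives a process with a finite alphabet for which $\limsup\frac 1n\ln R_n=\infty$. So (a) fails.
\end{proof}

\section{Processes with early and late multiple returns}\label{sec5}

\subsection{A lemma}
Call a set $\La\subset\bbZ$ \emph{$M$-covering} if it is $M$-periodic and for every $m\in\bbZ$ there is $k\in\{1,...,M\}$ such that $m+ik\in\La$ for $i=1,...,\ell$. Translates of $M$-covering sets are $M$-covering. The following lemma uses tensor powers and random projections, as in \cite{GR}. Related covering sets are studied in \cite{Sa}.

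\begin{lemma}\label{lem5.1}
For each $\ka>\ka_\ell$ there is $C_\ka$ such that for every $\rho\in(0,1)$ there exists an $M$-covering set of density at most $\rho$ with $M\leq C_\ka\rho^{-\ka}$.
\end{lemma}
\begin{proof}
Choose $\theta>1/\ka$ and a finite set $G$ such that $|\pi_0G|=a\geq 2$ and $|\pi_iG|\leq a^{1-\theta}$ for $i=1,...,\ell$. Let $M$ be a prime exceeding the diameter of $\pi_0G$, and define $s$ by $a^{s-1}<M\leq a^s$. Consider the random affine map $f:\bbZ^s\to\bbZ_M$ given by $f(v)=t_0+\sum_{j=1}^st_jv_j$, where the $t_j$ are independent and uniform on $\bbZ_M$. Its values at the points of $(\pi_0G)^s$ are uniform and pairwise independent. So the number $Z$ of these points mapped to a given residue satisfies $EZ\geq 1$ and $EZ^2\leq EZ+(EZ)^2$. Hence $Z>0$ with probability at least $1/2$. It follows that there exist $\lfloor\log_2M\rfloor+1$ such maps for which the sets $f((\pi_0G)^s)$ cover $\bbZ_M$.

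Let $\La$ be the preimage in $\bbZ$ of the union of the sets $f((\pi_iG)^s)$ over these maps and over $i=1,...,\ell$. Any residue can be written as $m=f(m_1,...,m_s)$ with $(m_j,k_j)\in G$ for some $k_j$. Take $k\in\{1,...,M\}$ congruent to $\sum_jt_jk_j$. Then $m+ik\equiv f(m_1+ik_1,...,m_s+ik_s)$, and so $\La$ is $M$-covering. Its density is at most $\ell(\log_2M+1)(aM)^{1-\theta}M^{-1}$, which is less than $M^{-1/\ka}$ for large $M$. It remains to choose $M$ by Bertrand's postulate.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}(i) and Corollary \ref{corAK}}
We will write each finite word along a sparse covering set. This changes the process and its typical words, so the densities must be chosen without reference to the process. For this purpose we use a standard device from universal coding. Enumerate the distributions $Q_1,Q_2,...$ of all Markov chains of finite order on $\cA$ having a uniform initial block and positive rational transition probabilities. Set $Q=\sum_j2^{-j}Q_j$. For any ergodic $P$ the sequence $-\frac 1n\ln Q_j(A^\om_n)$ converges a.s. by the ergodic theorem, and the infimum over $j$ of the limits is $h$. Hence
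\begin{equation}\label{5.1}
\limsup_{n\to\infty}-\frac 1n\ln Q(A^\om_n)\leq h\quad P\mbox{-a.s.}
\end{equation}

Fix $\phi\in\Phi$ and $\eta\in(0,1)$. For a word $w\in\cA^n$ put $\rho_w=\eta n^{-5}Q([w])$. Let $\La_w$ be an $M_w$-covering set of density at most $\rho_w$ with the least possible $M_w$. By Lemma \ref{lem5.1},
\begin{equation}\label{5.2}
M_w\leq C_\ka\rho_w^{-\ka}\quad\mbox{for every}\ \ka>\ka_\ell.
\end{equation}
For each $n$ take a Rokhlin tower for $S$ and denote by $\la_n(x)$ the level of a point $x$ in it. Let $X_n$ be the set of points of this tower lying more than $(\ell+1)n\max_{w\in\cA^n}M_w$ levels below its top. We choose the tower so that $\mu(X_n)\geq 1-n^{-2}$.

A \emph{label of rank $n$} is a pair $(w,r)$ with $w\in\cA^n$ and $0\leq r<n$. Enumerate all labels in the order of nondecreasing rank. Let $u=(u_{w,r})$ be a family of independent random variables, with $u_{w,r}$ uniform on $\{0,...,M_w-1\}$. For a point $x$ of the $n$-th tower and a label $(w,r)$ of rank $n$, write $\la_n(x)=r+nj+s$ with $j\in\bbZ$ and $0\leq s<n$. If $j\in\La_w+u_{w,r}$, we say that this label \emph{claims} $x$ and offers it the letter $w_s$. Let $\phi_u(x)$ be the letter offered by the last label claiming $x$. If no label or infinitely many labels claim $x$, set $\phi_u(x)=\phi(x)$.

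For a fixed $x$, the sum over the labels of rank $n$ of the probabilities that they claim $x$ is at most
\begin{equation}\label{5.3}
n\sum_{w\in\cA^n}\rho_w=\eta n^{-4}.
\end{equation}
In particular, the mean of $\mu\{\phi_u\ne\phi\}$ is less than $2\eta$.

Fix $n$, a point $x\in X_n$ and a point $y\in X$, possibly equal to $x$. Let $w\in\cA^n$ be the word read along $y,Sy,...,S^{n-1}y$ when the construction is performed with the labels of rank less than $n$ only. Write $\la_n(x)=r+nm$ with $0\leq r<n$. Let $k\in\{1,...,M_w\}$ be the least number such that $m+ik\in\La_w+u_{w,r}$ for $i=1,...,\ell$. Then the label $(w,r)$ offers the letter $w_s$ to each of the points
\begin{equation}\label{5.4}
S^{ink+s}x,\qquad 1\leq i\leq\ell,\quad 0\leq s<n.
\end{equation}
The word $w$ is determined by the variables of rank less than $n$, and $k$ is determined by them and by $u_{w,r}$. Given these, all other variables keep their distributions. So by (\ref{5.3}) the probability that another label of rank at least $n$ claims one of the points (\ref{5.4}) is at most $\ell n\sum_{n'\geq n}(n')^{-4}=O(n^{-2})$. Similarly, the probability that some label of rank at least $n$ claims one of $y,...,S^{n-1}y$ is $O(n^{-2})$. Outside of these two events, $w$ is the word which $\phi_u$ reads from $y$, and $\phi_u$ reads the same word from each of the points $S^{ink}x$, $i=1,...,\ell$.

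Apply this with $y=x$ distributed according to $\mu$, and also with $(y,x)$ distributed according to $\mu\times\mu$. By the Borel--Cantelli lemma and the Fubini theorem the following holds for almost every $u$. For $P_{\phi_u}\times P_{\phi_u}$-almost all $(a,\om)$ and all large $n$,
\[
R_n(\om)\leq nM_{(\om_0,...,\om_{n-1})}\quad\mbox{and}\quad\tau_{A^a_n}(\om)\leq nM_{(a_0,...,a_{n-1})}.
\]
By (\ref{5.2}) and by (\ref{5.1}) applied to $P_{\phi_u}$, both upper limits in (\ref{2.3}) are at most $\ka_\ell h(\phi_u)$. The lower bound for $R_n$ was proved in Section \ref{sec3}. For $\tau_{A^a_n}$ it follows from Lemma \ref{lem3.1} and the Borel--Cantelli lemma, since $P\{\tau_{A^a_n}\leq e^{\ka_\ell(h-\ve)n}\}\leq e^{-\ve n+o(n)}$ for almost all $a$. Thus $\phi_u$ satisfies (\ref{2.3}) for almost every $u$. Choosing such $u$ with $\mu\{\phi_u\ne\phi\}<2\eta$ we obtain the density assertion.

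Next, write $R_n^\phi(x)$ for the value of $R_n$ at the sequence $(\phi(S^jx))_{j\in\bbZ}$. For fixed $n$ and $K$ the set $\{R_n^\phi\leq K\}$ is determined by finitely many of the functions $\phi\circ S^j$. So it depends continuously on $\phi$ with respect to the measure of the symmetric difference. Put
\[
Y_j(\phi)=\{x:\,R^\phi_n(x)<e^{(\ka_\ell h(\phi)+1/j)n}\ \mbox{for some}\ n\geq j\}.
\]
The inequality $\mu(Y_j(\phi))>1-1/j$ is always witnessed by finitely many $n$, and $h(\phi)$ is continuous. So this inequality defines an open subset of $\Phi$, which is dense by the above. If $\phi$ belongs to all of these subsets then each $Y_j(\phi)$ has full measure, because $Y_j(\phi)$ decreases in $j$. Together with the lower bound this gives $\liminf\frac 1n\ln R_n^\phi=\ka_\ell h(\phi)$ a.s. and proves (i).

If the arithmetic Kakeya conjecture holds, the assertion of Corollary \ref{corAK} follows from Theorem \ref{thmA} and Proposition \ref{prop}. If it fails, take for $S$ a Bernoulli shift. Intersect the residual sets just obtained for all $\ell$ with the nonempty open set $\{h(\phi)>0\}$. For any $\phi$ in this intersection the double limit equals $h(\phi)\sup_\ell\ka_\ell<\infty$. \qed

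\subsection{Proof of Theorem \ref{thmB}(ii)}
It suffices to show that for any $\phi\in\Phi$, $\eta\in(0,1)$ and all large $j$ there exists $\phi'$ such that
\begin{equation}\label{5.5}
\mu\{\phi'\ne\phi\}\leq 3\eta\quad\mbox{and}\quad\mu\{(R^{\phi'}_{n_j})^d\leq N(\del_j)\}\leq 3\eta.
\end{equation}
Indeed, then for each $l$ the condition $\mu\{(R^\phi_{n_j})^d>N(\del_j)\ \mbox{for some}\ j\geq l\}>1-1/l$ defines an open dense set, and we conclude as in the previous subsection.

Write $n=n_j$, $\del=\del_j$ and $N=N(\del)$. Choose $F\subset\{1,...,N-1\}$ with $|F|\geq\del N/2$ and without configurations (\ref{2.1}). The set $F+2N\bbZ$ has density at least $\del/4$ and contains no such configuration with $k^d\leq N$. Let $z=\lceil 4\del^{-1}\ln(1/\eta)\rceil$. A random choice shows that some $z$ translates of this set cover all integers except for a set of density at most $(1-\del/4)^z\leq\eta$. Let $\chi(m)\in\{1,...,z\}$ be the index of the first translate containing $m$, and set $\chi(m)=0$ if there is none.

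Assume that $0,1\in\cA$. Fix a power of two $s\geq\max(4,1/\eta)$, and let $b$ be the largest power of $2^d$ with $2b\leq n$. For large $j$ the number $s$ divides $b$. Also, $b/s-1\geq\log_2(z+1)$ for large $j$, because $\ln z=o(n)$. Take a Rokhlin tower of measure at least $1-\eta$ whose height is a large multiple of $2Nb$, and cut it into consecutive blocks of $b$ levels. Number the levels of the $m$-th block by $0,...,b-1$ and define $\phi'$ there as follows:
\begin{itemize}
\item $\phi'=1$ on the levels $0,...,s-1$;
\item $\phi'=0$ on the levels $s,2s,...,b-s$ and $b-1$;
\item on the levels $s+1,2s+1,...,b-s+1$ the values of $\phi'$ are the binary digits of $\chi(m)$.
\end{itemize}
Everywhere else let $\phi'=\phi$. The first inequality in (\ref{5.5}) holds for large $j$. Inside the tower a run of $s$ ones can start only at the beginning of a block.

Let $x$ lie in the tower more than $\ell N+n$ levels below the top, and let $m$ be the index of the first block starting at or above the level of $x$. Since $2b\leq n$, this block is read entirely within the first $n$ letters of $x$. Suppose that $k=R_n^{\phi'}(x)$ satisfies $k^d\leq N$. The run of ones opening the block is repeated $k^d$ steps later, so $b$ divides $k^d$. As $b$ is a power of $2^d$, we have $k^d=br^d$ for an integer $r$. The blocks $m,m+r^d,...,m+\ell r^d$ then carry the same value of $\chi$, which is possible only if $\chi(m)=0$. Points $x$ with $\chi(m)=0$ have measure at most $\eta$. The same is true of the points outside of the tower and, if the tower is high enough, of those near its top. This proves (\ref{5.5}). \qed

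\section{Multiple returns for weak Bernoulli shifts}\label{sec6}

\subsection{Preliminary lemmas}
Throughout this section $P$ is weak Bernoulli and $h>0$. The first lemma is a form of the well known absolute continuity of such a measure with respect to the product of its past and future.

\begin{lemma}\label{lem6.1}
We have $\sup_nJ_n<\infty$ a.s.
\end{lemma}
\begin{proof}
Fix $g\geq 1$. For $n>g$ let $B_n^\om$ be the set of sequences which agree with $\om$ at the places $g,...,n-1$, and put $W_n=P(B^\om_n|\cF^-)(\om)/P(B_n^\om)$. This is a function of $(\om_j)_{j<0}$ and $(\om_j)_{j\geq g}$. Under the product of their distributions it is a nonnegative martingale with mean one. Hence $P\{\sup_nW_n=\infty\}\leq\beta(g)$. Now $e^{J_n}\leq W_nP(B^\om_n)/P(A^\om_n)$, and by the martingale convergence theorem
\[
P(A^\om_n)/P(B^\om_n)\to P(A^\om_g|\cF_{g,\infty})(\om)>0\quad\mbox{a.s.}
\]
Thus $P\{\sup_nJ_n=\infty\}\leq\beta(g)$ for every $g$.
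\end{proof}

The next lemma takes the place of the $\psi$-mixing upper bounds used in \cite{KR2}.

\begin{lemma}\label{lem6.2}
There exist a constant $C_0$ and increasing sets $\Om_s$ with $P(\Om_s)\to 1$ such that for any $B_0,...,B_\ell\in\cF_{0,n-1}$ and $k\geq\max(s,2n)$,
\[
P\Big(\Om_s\cap\bigcap_{i=0}^\ell T^{-ik}B_i\Big)\leq C_0\prod_{i=0}^\ell P(B_i).
\]
\end{lemma}
\begin{proof}
Choose $L$ so that $\Gamma=\{\sup_nJ_n\leq\ln L\}$ has measure greater than $1/2$. Let $\Om_s$ consist of those $\om$ for which, whenever $k\geq s$ and $1\leq i\leq\ell$, at least half of the integers $t\in(ik-k/2,ik]$ satisfy $T^t\om\in\Gamma$. By the ergodic theorem $P(\Om_s)\to 1$. For $k\geq s$ the indicator of $\Om_s$ is at most $2^\ell$ times the average of $\prod_{i=1}^\ell\bbI_\Gamma\circ T^{t_i}$ over all choices of integers $t_i\in(ik-k/2,ik]$.

Fix such a choice and put $v_i=ik+n-t_i$. The set $T^{-t_i}\Gamma\cap T^{-ik}B_i$ is contained in
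\[
U_i=T^{-ik}B_i\cap\{J_{v_i}\circ T^{t_i}\leq\ln L\}\in\cF_{-\infty,ik+n-1}.
\]
Summing over the strings which can occupy the places $t_i,...,ik+n-1$ and using the definition of $J_{v_i}$, we get $P(U_i|\cF_{-\infty,t_i-1})\leq LP(B_i)$. Since $t_i>(i-1)k+n$, successive conditioning gives
\[
P(B_0\cap U_1\cap\cdots\cap U_\ell)\leq L^\ell\prod_{i=0}^\ell P(B_i).
\]
So we can take $C_0=(2L)^\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thmF}(i)}
Fix $s$ and $0<\ve<h/2$. Apply Lemma \ref{lem6.2} with $B_0=\cdots=B_\ell=A$, and sum over $2n\leq k\leq e^{\ell(h-2\ve)n}$ and over all $A\in\cC_n$ with $P(A)\leq e^{-(h-\ve)n}$. For $n\geq s$ the sum is at most $C_0e^{-\ell\ve n}$. Returns with $k<2n$ are excluded for large $n$ by Section \ref{sec3}. The Borel--Cantelli lemma gives $\liminf\frac 1n\ln R_n\geq\ell(h-2\ve)$ a.s. on each $\Om_s$, and hence a.s.

For the upper bound take $n_j=\lceil(1+\ve)^j\rceil$, $L_j=j$ and $\del_j=j^{-3}$, $j\geq 2$, in (\ref{4.2}). This is allowed by Lemma \ref{lem6.1}. By the theorem of Leng, Sah and Sawhney \cite{LSS}, a subset of $\{1,...,N\}$ without progressions of $\ell+1$ terms has $O(N\exp(-(\ln\ln N)^{c}))$ elements for some $c=c(\ell)>0$. Hence $\ln N(\del_j)\leq\exp(O((\ln j)^{1/c}))=o(n_j)$. By monotonicity, $\limsup\frac 1n\ln R_n\leq(1+\ve)\ell h$ a.s. \qed

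\subsection{Proof of Theorem \ref{thmF}(ii) and (iii)}
We prove (iii). The same argument with a single cylinder gives (ii). Put $A_0=A^a_m$, $A_1=A^b_n$, $p_\al=P(A_\al)$, $p=\max(p_0,p_1)$ and $K=p_0^{-\ell}$. For almost all $(a,b)$ the Shannon--McMillan--Breiman theorem gives $p=e^{-hn+o(n)}$ and $m/n\to 1$, so we assume that $m\leq 2n$. Passing to a subsequence we may assume that $(p_1/p_0)^\ell\to\la_1\in(0,\infty)$. Set $\la_0=1$ and
\[
X_{k,\al}=\prod_{i=1}^\ell\bbI_{A_\al}\circ T^{ik},\qquad\al=0,1.
\]
We will show that the point processes $\{k/K:\,k\geq 1,\ X_{k,\al}=1\}$, $\al=0,1$, converge jointly to independent Poisson processes on $[0,\infty)$ with the intensities $\la_\al$. Choose $M=M_n\to\infty$ so slowly that $M\leq n$ and $M\beta(n)\to 0$. Put $L=\ln M$ and $v=\lfloor K/M\rfloor$.

\emph{Step 1: good occurrences.} Let $A^*_\al$ be the set of $\om\in A_\al\setminus A_{1-\al}$ such that $P(A_\al|\cF^-)(\om)\leq Lp_\al$ and $T^j\om\notin A_0\cup A_1$ for $1\leq j\leq 2n$. We claim that for almost all $(a,b)$,
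\begin{equation}\label{6.1}
P(A_\al^*)/p_\al\to 1,\qquad\al=0,1.
\end{equation}
Fix $b$ with $P(A^b_r)=e^{-hr+o(r)}$. Let $D_s$ be the set of $\om$ such that $\sup_rJ_r\leq\ln s$ and, for every $r\geq s$,
\[
T^j\om\notin A^\om_r\ \ (1\leq j\leq r^2),\qquad T^j\om\notin A_r^b\ \ (0\leq j\leq r^2).
\]
These sets increase to a set of full measure, by Lemma \ref{lem6.1}, Lemma \ref{lem3.2} with $\ell=1$ and the Borel--Cantelli lemma. For almost all $a$ and every $s$ we have $P(D_s|A^a_m)\to P(D_s|\cF_{0,\infty})(a)$ as $m\to\infty$, and these limits increase to one with $s$. By monotonicity $P(D_s|A^a_m)\to 1$ whenever both $s$ and $m$ tend to infinity. With $s=\lfloor L\rfloor$ we have $A_0\cap D_s\subset A_0^*$ for large $n$, which gives (\ref{6.1}) for $\al=0$. The case $\al=1$ is symmetric. The exceptional set of pairs $(a,b)$ does not depend on the sequence $m(n)$.

Observe also that for any distinct integers $u_1,...,u_z$ and any $\al_1,...,\al_z\in\{0,1\}$,
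\begin{equation}\label{6.2}
P\Big(\bigcap_{j=1}^zT^{-u_j}A^*_{\al_j}\Big)\leq(Lp)^z.
\end{equation}
Indeed, the intersection is empty if two of the $u_j$ are within the distance $2n$. Otherwise we replace each $A^*_\al$ by the larger set $A_\al\cap\{P(A_\al|\cF^-)\leq Lp_\al\}$ and condition successively.

\emph{Step 2: independent blocks.} Fix $t>0$ and consider only $k\leq tK$. By Lemma \ref{lem6.2} with $B_0=\Om$,
\[
P\{X_{k,\al}=1\ \mbox{for some}\ 1\leq k<v\}\leq P(\Om\setminus\Om_n)+2np+C_0vp^\ell\to 0.
\]
So we may assume that $k\geq v$. Cut the time axis into the blocks $[jv,(j+1)v)$, of which $O(M)$ meet $[0,\ell tK]$. Let $\om^{(0)},\om^{(1)},...$ be independent sequences with the distribution $P$ and set
\[
X'_{k,\al}=\prod_{i=1}^\ell\bbI_{A_\al}\big(T^{ik}\om^{(\lfloor ik/v\rfloor)}\big).
\]
There are $O(Mn)$ values of $k$ for which one of the times $ik$ is among the last $3n$ places of its block. The probability that $X_{k,\al}=1$ for one of these values is $O(Mnp)\to 0$, and the same holds for $X'_{k,\al}$. The remaining variables do not involve the last $n$ coordinates of any block. So the joint distributions of the remaining $X_{k,\al}$ and of the remaining $X'_{k,\al}$ differ in total variation by $O(M\beta(n))\to 0$.

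Now define $X^*_{k,\al}\leq X'_{k,\al}$ by the same formula with $A^*_\al$ in place of $A_\al$. For $k\geq v$ the times $k,2k,...,\ell k$ lie in different blocks. Hence by (\ref{6.1}),
\[
\sum_{v\leq k\leq tK}E(X'_{k,\al}-X^*_{k,\al})\leq tK\big(p_\al^\ell-P(A^*_\al)^\ell\big)\to 0.
\]
It suffices therefore to prove the convergence for the variables $X^*_{k,\al}$.

\emph{Step 3: moments.} Consider the sums of $X^*_{k,\al}$ over $k\geq v$ with $k/K$ in each of finitely many disjoint subintervals of $(0,t]$. A mixed factorial moment of order $r$ of these sums has the form
\begin{equation}\label{6.3}
\sum E\prod_{j=1}^rX^*_{k_j,\al_j},
\end{equation}
where the $\al_j$ are fixed, $k_j/K$ runs over a fixed interval $I_j$, and the pairs $(k_j,\al_j)$ are distinct. Since $A^*_0\cap A_1^*=\emptyset$, only tuples of distinct $k_j$ contribute. For all but $O(K^{r-1}v)=O(K^r/M)$ tuples the $r\ell$ times $ik_j$ lie in different blocks. For each such tuple the expectation equals $\prod_jP(A^*_{\al_j})^\ell$, so their total contribution tends to $\prod_j\la_{\al_j}|I_j|$.

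For the other tuples we apply (\ref{6.2}) in each block. Those for which all the times $ik_j$ are distinct contribute $O(K^rM^{-1}(Lp)^{r\ell})=O(L^{r\ell}/M)\to 0$. For any remaining tuple, join $j$ and $j'$ by an edge if the progressions $\{ik_j\}$ and $\{ik_{j'}\}$ intersect. The number of tuples whose graph has $c$ components is $O(K^c)$, since one $k_j$ determines the others in its component up to boundedly many choices. Each component involves at least $\ell$ distinct times, and a component with an edge involves at least $\ell+1$ of them. So these tuples contribute $O(K^c(Lp)^{c\ell+1})=O(L^{r\ell+1}p)\to 0$.

Thus (\ref{6.3}) converges to the corresponding factorial moment of independent Poisson random variables. This proves the convergence of the point processes. The number of points of the second process preceding the first point of the first process is a functional which is continuous at almost every limiting configuration. For the limiting processes its distribution is Geo$((1+\la_1)^{-1})$, and $(1+\la_1)^{-1}$ is the limit of $p_0^\ell/(p_0^\ell+p_1^\ell)$. For integer valued random variables convergence in distribution implies convergence in total variation, and the proof is complete. \qed

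\end{document}
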